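\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\bm W}
\newcommand{\V}{\bm V}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Capa}{\operatorname{Cap}}

\title{Optimal resolvent Hardy inequalities and Dirichlet boundary conditions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal constant in Hara's Hardy inequality with the resolvent-based weight for all $n\ge2$ and $1<p<\infty$. It equals $p^p/(p-1)^{p-1}$ for $p\le n$. For $p>n$ it is strictly smaller, and the punctured space is extremal. On every open set, integrability against the resolvent-based or the capacity-based weight characterizes $W^{1,p}_0$. On every bounded open set, an intrinsic weight does the same for Dirichlet conditions on a closed part of the boundary, and the limit as $p\downarrow1$ can be identified. None of these results requires boundary regularity or an extension operator.
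\end{abstract}

\section{Introduction}\label{sec:intro}

For $p\le n$, the Hardy inequality with the distance to the boundary can fail on an open set $D\subset\R^n$. It holds if the complement is uniformly thick in the sense of capacity \cite{Ancona,Lewis,Wannebo}. Maz'ya asked whether a distance defined through capacity gives an inequality on every open set \cite[Problem~8]{MazyaProblems}. Chen, Xiao, Yang, Yuan, and Zhang answered this affirmatively for $p=2$ and $n\ge3$ \cite{CXYYZ}. With Frank, they then treated all $1<p<\infty$, as well as fractional and higher-order energies, and found the sharp order of the constant in the capacity threshold \cite{CFXYYZ}.

Hara \cite{Hara}, extending his work on $p=2$ \cite{HaraBHP}, introduced two weights that involve all scales at once. Let $z^D_\lambda$ solve $\Delta_pz=\lambda z^{p-1}$ in $D$ with boundary value $1$, and let $\Theta_{F,p}(x,r)$ be the capacity density of a closed set $F$ in $B(x,r)$. The weights are
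\[
 \W_{D,p}(x)=\int_0^\infty z_\lambda^D(x)^p\,d\lambda,\qquad
 \V_{F,p}(x)=p\int_0^\infty\Theta_{F,p}(x,r)^{p/(p-1)}\frac{dr}{r^{p+1}}.
\]
He proved that $\W_{D,p}\asymp_{n,p}\V_{\R^n\setminus D,p}$ and that
\begin{equation}\label{eq:hardy}
 \int_D\W_{D,p}|u|^p\,dx\le C\int_D|\nabla u|^p\,dx,\qquad u\in W_0^{1,p}(D),
\end{equation}
with $C=2^p(2^p-1)$ \cite[Theorems~2.1 and~4.1]{Hara}. He also showed that these weights characterize Dirichlet conditions on bounded extension domains, and he found the limit of $\W_{D,p}$ as $p\downarrow1$ on bounded Lipschitz domains \cite[Theorems~3.1 and~5.1]{Hara}.

We find the best constant in \eqref{eq:hardy} and remove both assumptions on the domain. By Theorem~\ref{thm:main}, the least $C$ that works for all open subsets of $\R^n$ is
\begin{equation}\label{eq:constant}
 C^*_{n,p}=
 \begin{cases}
 M_p:=\dfrac{p^p}{(p-1)^{p-1}},&1<p\le n,\\[3mm]
 \left(\dfrac p{p-n}\right)^p\gamma_{n,p},\quad \gamma_{n,p}:=p\displaystyle\int_0^\infty Z(s)^ps^{p-1}\,ds,&p>n.
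 \end{cases}
\end{equation}
Here $Z(|x|)$ is the minimizer of $\int_{\R^n}(|\nabla v|^p+|v|^p)\,dx$ subject to $v(0)=1$.

The upper bound $C\le M_p$ can already be read off from the capacitary estimate in the proof of \cite[Theorem~2.1]{Hara} and Maz'ya's sharp capacitary inequality \cite[Section~2.3]{MazyaBook}. What is new is its optimality for $p\le n$, the exact value for $p>n$, and the family of inequalities in Theorem~\ref{thm:family}, which gives a larger weight at the same constant $M_p$. For $p=2$, one has $z_\lambda^D(x)=\mathbb E_x[e^{-\lambda\tau}]$, where $\tau$ is the exit time of Brownian motion with generator $\Delta$. With independent copies $\tau_1,\tau_2,\dots$, the improved inequality is
\[
 \int_D\sum_{k=2}^\infty\frac2k\,\mathbb E_x\!\left[\frac1{\tau_1+\dots+\tau_k}\right]|u(x)|^2\,dx\le4\int_D|\nabla u|^2\,dx.
\]
The term $k=2$ is $\W_{D,2}$, for which \cite{Hara} gives the constant $12$. The constant $4$ is optimal even for this term alone. For $p>n$, our inequality contains the sharp distance Hardy inequality on arbitrary domains \cite{Avkhadiev,GPP}; see Corollary~\ref{cor:distance}.

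For every open $D\subsetneq\R^n$, Theorem~\ref{thm:zero} gives
\begin{equation}\label{eq:introzero}
 \begin{aligned}
 W_0^{1,p}(D)&=\{u\in W^{1,p}(D):|u|^p\W_{D,p}\in L^1(D)\}\\
 &=\{u\in W^{1,p}(D):|u|^p\V_{\R^n\setminus D,p}\in L^1(D)\}.
 \end{aligned}
\end{equation}
Distance-based criteria such as that of Kinnunen and Martio \cite{KM} are sufficient on arbitrary open sets, but are not necessary in general. Criteria for a closed part $F$ of the boundary were obtained under geometric assumptions in \cite{ET,Hara}. We show that integrability against $\V_{F,p}$ is sufficient on every open set, and that it can fail to be necessary without the extension property. The weight formed from the mixed boundary value problem gives a necessary and sufficient condition on every bounded open set (Theorem~\ref{thm:ideal}).

Section~\ref{sec:one} identifies the limit as $p\downarrow1$ on arbitrary bounded open sets. We consider only first-order energies, and we do not determine the best constant for $\V_{F,p}$, which depends on the normalization of the capacity.

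\section{Nonlinear resolvents and Hardy inequalities}\label{sec:hardy}

Throughout, $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and $D\subsetneq\R^n$ is nonempty and open. We write $\delta_D(x)=\operatorname{dist}(x,\R^n\setminus D)$. For bounded $D$ and $\lambda>0$, let $z^D_\lambda$ minimize
\begin{equation}\label{eq:energy}
 \int_D\bigl(|\nabla z|^p+\lambda|z|^p\bigr)\,dx
\end{equation}
subject to $1-z\in W_0^{1,p}(D)$. For unbounded $D$, let $z_\lambda^D$ be the decreasing limit of $z_\lambda^{D\cap B(0,j)}$. This is the function $z^D_{r,p}$ of \cite{Hara}, with $\lambda=r^{-p}$. By comparison, $z_\lambda^D\le z_\lambda^{D'}$ on every open $D'\subset D$.

\begin{theorem}[The optimal constant]\label{thm:main}
Inequality \eqref{eq:hardy} holds with $C=C^*_{n,p}$ for every open $D\subsetneq\R^n$. No smaller constant has this property. If $p>n$, then $C^*_{n,p}<M_p$.
\end{theorem}

The proof is completed in Section~\ref{sec:balls} for $p\le n$ and in Section~\ref{sec:puncture} for $p>n$. Even for Dirichlet conditions on the whole boundary, we shall need resolvents for other boundary conditions. We encode these by order ideals, as is customary in the theory of forms \cite{Ouhabaz}.

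Suppose that $D$ is bounded. Let $X$ be either $W^{1,p}(D)$ or the closure of $C_c^\infty(\R^n)|_D$ in $W^{1,p}(D)$. Both spaces contain the constants and $W_0^{1,p}(D)$. Both are stable under lattice operations, products of bounded elements, and composition of bounded elements with $C^1$ functions. A \emph{Dirichlet ideal} is a closed subspace $\I$ of $X$ that contains $W_0^{1,p}(D)$ and satisfies
\[
 u\in\I,\quad v\in X,\quad |v|\le|u|\quad\Longrightarrow\quad v\in\I.
\]
For closed $F\subset\partial D$, let $X_F$ be the closure of the set of elements of $X$ that vanish near $F$. It is a Dirichlet ideal, because lattice operations are continuous in $W^{1,p}(D)$. For the second choice of $X$, multiplication by a cutoff shows that $X_F$ is the closure of $C_c^\infty(\R^n\setminus F)|_D$, which is the space $W_F^{1,p}(D)$ of \cite{Hara}.

Let $z_\lambda=z_\lambda^\I$ minimize \eqref{eq:energy} subject to $1-z\in\I$, and let $\Phi_\I(\lambda)$ be the minimum. Truncation gives $0\le z_\lambda\le1$, and
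\begin{equation}\label{eq:EL}
 \int_D\bigl(|\nabla z_\lambda|^{p-2}\nabla z_\lambda\cdot\nabla\varphi+\lambda z_\lambda^{p-1}\varphi\bigr)\,dx=0,\qquad\varphi\in\I.
\end{equation}
In particular, $z_\lambda$ is continuous in $D$. Put $\W_\I=\int_0^\infty z_\lambda^p\,d\lambda$. For $\I=W^{1,p}_0(D)$, this is $\W_{D,p}$.

\begin{lemma}\label{lem:basic}
Let $D$ be bounded, and let $\I\subset\J$ be Dirichlet ideals in $X$.
\begin{enumerate}
\item $z_\lambda^\J\le z_\lambda^\I$.
\item If $\lambda<\mu$, then $0\le z_\lambda-z_\mu\le(\mu/\lambda)^{1/(p-1)}-1$.
\item $\Phi_\I(\mu)=\int_0^\mu\|z_\lambda\|_{L^p(D)}^p\,d\lambda$.
\item As $\lambda\to\infty$, $z_\lambda\to0$ in $L^p(D)$ and almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), test both equations with $(z^\J_\lambda-z^\I_\lambda)_+$. This function lies in $\I$ because it is at most $1-z_\lambda^\I$. Testing with $(z_\mu-z_\lambda)_+$ gives $z_\mu\le z_\lambda$ in the same way.

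Put $v_\lambda=1-z_\lambda$ and $k=(\mu/\lambda)^{1/(p-1)}$. Then $-\Delta_p(kv_\lambda)=\mu z_\lambda^{p-1}$ and $-\Delta_pv_\mu=\mu z_\mu^{p-1}$ in the sense of \eqref{eq:EL}. Testing the difference with $\varphi=(v_\mu-kv_\lambda)_+$ gives $\int_D(z_\mu^{p-1}-z_\lambda^{p-1})\varphi\,dx\ge0$. Since $z_\mu<z_\lambda$ where $\varphi>0$, we have $\varphi=0$. This proves (2).

For (3), we argue as in \cite[Lemma~2.2]{Hara}. The function $\Phi_\I$ is concave, $0\le\Phi_\I(\lambda)\le\lambda|D|$, and $\|z_\lambda\|_p^p$ is a supergradient at $\lambda$.

Finally, $\|z_\lambda\|_p^p\le\lambda^{-1}\|\nabla\varphi\|_p^p+\|1-\varphi\|_p^p$ for every $\varphi\in C_c^\infty(D)$. Together with monotonicity in $\lambda$, this proves (4).
\end{proof}

Let $g\in C^1(0,1)$ satisfy $g>0$ and $g'>0$. Set
\[
 \Psi_g(t)=p\int_0^tg(s)s^{p-1}\,ds,\qquad N(g)=p^p\int_0^1\frac{g(t)^p}{g'(t)^{p-1}}\,dt.
\]
If $\Lambda_t(x)$ denotes the length of $\{\lambda>0:z_\lambda(x)>t\}$, then
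\begin{equation}\label{eq:layer}
 \int_0^\infty\Psi_g(z_\lambda)\,d\lambda=p\int_0^1g(t)t^{p-1}\Lambda_t\,dt,\qquad
 \int_0^\infty z_\lambda^p\,d\lambda=p\int_0^1t^{p-1}\Lambda_t\,dt.
\end{equation}

\begin{theorem}[A family of Hardy inequalities]\label{thm:family}
Let $D$ be bounded, let $\I$ be a Dirichlet ideal, and suppose that $N(g)<\infty$. For every $u\in\I$,
\begin{equation}\label{eq:family}
 \int_D|u|^p\int_0^\infty\Psi_g(z_\lambda)\,d\lambda\,dx\le N(g)\int_D|\nabla u|^p\,dx.
\end{equation}
The same inequality holds on every open $D\subsetneq\R^n$ with $z_\lambda=z_\lambda^D$ and $u\in W_0^{1,p}(D)$.
\end{theorem}
\begin{proof}
The functions $g_\varepsilon(t)=g(\varepsilon+(1-2\varepsilon)t)$ converge to $g$ and satisfy $N(g_\varepsilon)\le(1-2\varepsilon)^{-p}N(g)$. By Fatou's lemma, we may therefore assume that $g\in C^1[0,1]$ with $g,g'>0$ on $[0,1]$. By truncation, we may assume that $u$ is nonnegative and bounded. Put
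\[
 \Gamma(t)=\int_0^tg^{1/p}\,ds,\qquad G=p^pg^p(g')^{1-p},\qquad
 E(\lambda)=\int_Du^p|\nabla\Gamma(z_\lambda)|^p\,dx.
\]

Fix $\lambda<\mu$. Write $z=z_\lambda$, $\sigma=|\nabla z|^{p-2}\nabla z$, and $d=\Gamma(z_\lambda)-\Gamma(z_\mu)\ge0$. Convexity of $|\cdot|^p$ gives
\[
 E(\mu)-E(\lambda)\ge-p\int_Du^pg(z)^{1/p'}\sigma\cdot\nabla d\,dx.
\]
The function $u^pg(z)^{1/p'}d$ belongs to $X$ and is at most a multiple of $u$, so it is admissible in \eqref{eq:EL}. Hence the right side equals
\[
 \int_D\frac d{g(z)^{1/p}}\Bigl[(p-1)g'(z)u^p|\nabla z|^p+p^2g(z)u^{p-1}\sigma\cdot\nabla u+\lambda\Psi_g'(z)u^p\Bigr]dx.
\]
By Young's inequality, the first two terms in the bracket have sum at least $-G(z)|\nabla u|^p$. Thus
\begin{equation}\label{eq:step}
 E(\mu)-E(\lambda)\ge\int_D\frac{\Gamma(z_\lambda)-\Gamma(z_\mu)}{\Gamma'(z_\lambda)}
 \Bigl[\lambda\Psi_g'(z_\lambda)u^p-G(z_\lambda)|\nabla u|^p\Bigr]dx.
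\end{equation}

Sum \eqref{eq:step} over a partition of $[a,b]\subset(0,\infty)$ and let the mesh tend to zero. By Lemma~\ref{lem:basic}(2), the quotient in \eqref{eq:step} equals $(1+o(1))(z_\lambda-z_\mu)$, uniformly in $x$ and in the subinterval. For each $x$, the function $\lambda\mapsto z_\lambda(x)$ is continuous and monotone with values in $[0,1]$. The sums therefore converge boundedly to Stieltjes integrals. Since $E(a)\ge0$ and $\int_0^1G\,dt=N(g)$, we obtain
\begin{equation}\label{eq:summed}
 \int_Du^p\int_a^b\lambda\,d\bigl(-\Psi_g(z_\lambda)\bigr)\,dx\le E(b)+N(g)\int_D|\nabla u|^p\,dx.
\end{equation}

Testing \eqref{eq:EL} with $u^pz_b$ gives $\|u\nabla z_b\|_p\le p\|z_b\nabla u\|_p$. Hence $E(b)\to0$ as $b\to\infty$, by Lemma~\ref{lem:basic}(4). Wherever $z_\lambda\to0$, Tonelli's theorem gives
\[
 \int_0^\infty\lambda\,d\bigl(-\Psi_g(z_\lambda)\bigr)=\int_0^\infty\Psi_g(z_\lambda)\,d\lambda.
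\]
Letting $a\downarrow0$ and $b\to\infty$ in \eqref{eq:summed} proves \eqref{eq:family}.

For general $D$ and $u\in C_c^\infty(D)$, apply \eqref{eq:family} on a bounded open subset containing the support of $u$ and use domain monotonicity. Density and Fatou's lemma give the last assertion.
\end{proof}

The choice $g(t)=(1-t)^{1-p}$ has $N(g)=M_p$ and $g\ge1$. This gives the following improvement of \eqref{eq:hardy}.

\begin{corollary}\label{cor:improved}
In either setting of Theorem~\ref{thm:family},
\[
 \int_D|u|^p\int_0^\infty z_\lambda^p\,d\lambda\,dx
 \le p\int_D|u|^p\int_0^1\left(\frac t{1-t}\right)^{p-1}\Lambda_t\,dt\,dx
 \le M_p\int_D|\nabla u|^p\,dx.
\]
\end{corollary}

\section{Optimality for $p\le n$}\label{sec:balls}

We remove from a ball a finite family of small balls, arranged in many generations. The generations act as resistors in series, which reduces the problem to the one-dimensional Hardy inequality. Perforations with prescribed capacity are familiar from homogenization \cite{CM}, and obstacles made of small balls also give the sharp exponent in \cite{CFXYYZ}. Here the estimates must be asymptotically exact.

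For a ball $U$, let $\langle v\rangle_U$ be the mean of the trace of $v$ over $\partial U$.

\begin{lemma}\label{lem:split}
Let $U$ be a ball and let $\eta>0$. There are finitely many balls $U_j$, with disjoint closures contained in $U$, and numbers $\theta_j>0$ with sum $1$, such that $\sum_j|U_j|\le\eta$ and
\[
 \Bigl|\langle v\rangle_U-\sum_j\theta_j\langle v\rangle_{U_j}\Bigr|\le\eta\|\nabla v\|_{L^p(U)},\qquad v\in W^{1,p}(U).
\]
\end{lemma}
\begin{proof}
By scaling, assume that $U=B(0,1)$. For $0<R<1/8$, take a maximal $3R$-separated set $\{\xi_j\}\subset\partial U$. Let $S_j\subset\partial U$ be its Voronoi cells, and let $\theta_j\asymp R^{n-1}$ be their normalized areas. The balls $U_j=B((1-2R)\xi_j,R)$ have disjoint closures in $U$ and total volume $O(R)$.

The convex set $Q_j=U\cap B(\xi_j,4R)$ contains $U_j$, and its boundary contains $S_j$. The trace and Poincar\'e inequalities in $W^{1,1}(Q_j)$ give
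\[
 \theta_j\left|\frac1{\mathcal H^{n-1}(S_j)}\int_{S_j}v\,d\mathcal H^{n-1}-\langle v\rangle_{U_j}\right|\le C_n\int_{Q_j}|\nabla v|\,dx.
\]
The sets $Q_j$ have bounded overlap and lie in a shell of volume $O(R)$. By H\"older's inequality, the sum over $j$ is at most $CR^{1/p'}\|\nabla v\|_{L^p(U)}$. Take $R$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p\le n$]
Corollary~\ref{cor:improved} gives the inequality, so it remains to prove optimality. Fix an integer $m\ge2$. Put $B=B(0,3)$ and $t_k=1-k/m$. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
 \bigl(t_k^{1/p'}+(m+1)\varepsilon\bigr)^{-p}\ge t_k^{1-p}-1,\qquad0\le k<m.
\end{equation}

\emph{The domain.} We construct finite families $\mathcal B_k$ and $\mathcal B'_k$ of balls. In each family the closures are disjoint, and the balls carry weights $\theta(U)>0$ with sum $1$. Write $\alpha_k(v)=\sum_{U\in\mathcal B_k}\theta(U)\langle v\rangle_U$, and define $\alpha_k'$ likewise from $\mathcal B_k'$. Let $G_k$ be the union of $\mathcal B_k'$. Start with $\mathcal B_0=\{B(0,1)\}$.

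Suppose that $\mathcal B_k$ is given, where $k<m$. By the trace interpolation inequality, there is $\lambda_k>0$ such that
\begin{equation}\label{eq:trace}
 |\alpha_k(v)|\le\varepsilon\|v\|_k,\qquad\text{where }\|v\|_k^p=\int_B\bigl(|\nabla v|^p+\lambda_k|v|^p\bigr)\,dx,
\end{equation}
for all $v\in W^{1,p}(B)$. Apply Lemma~\ref{lem:split} with small $\eta$ in each ball of $\mathcal B_k$, and multiply the new weights by the weight of that ball. This gives $\mathcal B'_{k+1}$ with
\begin{equation}\label{eq:children}
 \lambda_k|G_{k+1}|\le1,\qquad|\alpha_k(v)-\alpha'_{k+1}(v)|\le\varepsilon\|\nabla v\|_{L^p(B)}.
\end{equation}

The condenser formed by concentric balls of radii $r<R$ has $p$-capacity
\[
 \mathcal H^{n-1}(\mathbb S^{n-1})\left(\int_r^Rs^{-(n-1)/(p-1)}\,ds\right)^{1-p}.
\]
Because $p\le n$, this takes every positive value as $r$ ranges over $(0,R)$. Shrink each $U'\in\mathcal B'_{k+1}$ to the concentric ball $U$ for which the capacity is $m^{p-1}\theta(U')$, and set $\theta(U)=\theta(U')$. These balls form $\mathcal B_{k+1}$. Let $A_{k+1}$ be the union of the annuli $U'\setminus\overline U$.

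The sets $A_1,\dots,A_m$ are disjoint. Jensen's inequality and H\"older's inequality along rays give
\begin{equation}\label{eq:annuli}
 |\alpha_k(v)-\alpha_k'(v)|^p\le m^{1-p}\int_{A_k}|\nabla v|^p\,dx,\qquad1\le k\le m.
\end{equation}
Let $K$ be the union of the closures of the balls in $\mathcal B_m$, and put $D=B\setminus K$. Let $\I\subset W^{1,p}(D)$ be the Dirichlet ideal of functions with zero trace on $\partial K$.

\emph{The mass of the weight.} Fix $k<m$, and let $v$ be $z^\I_{\lambda_k}$, extended by $1$ on $K$. Then $\alpha_m(v)=1$. By \eqref{eq:trace}--\eqref{eq:annuli} and H\"older's inequality for sums,
\begin{align*}
 1&\le|\alpha_k(v)|+\sum_{j=k+1}^m\bigl(|\alpha_{j-1}(v)-\alpha'_j(v)|+|\alpha'_j(v)-\alpha_j(v)|\bigr)\\
 &\le\bigl((m+1)\varepsilon+t_k^{1/p'}\bigr)\|v\|_k.
\end{align*}
We have $\|v\|_k^p=\Phi_\I(\lambda_k)+\lambda_k|K|$ and $K\subset G_{k+1}$. Hence Lemma~\ref{lem:basic}(3), \eqref{eq:eps}, and \eqref{eq:children} give
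\begin{equation}\label{eq:mass}
 \int_{B\setminus G_{k+1}}\W_\I\,dx\ge\Phi_\I(\lambda_k)-\lambda_k|G_{k+1}\setminus K|
 =\|v\|_k^p-\lambda_k|G_{k+1}|\ge t_k^{1-p}-2.
\end{equation}

\emph{The test function.} Let $u=1$ outside $G_1$ and $u=0$ on $K$. For $1\le k<m$, let $u=t_k^{1/p'}$ on $(\bigcup\mathcal B_k)\setminus G_{k+1}$. Interpolate by radial $p$-harmonic functions in the annuli. The annuli in $A_k$ have total capacity $m^{p-1}$, so
\[
 \int_D|\nabla u|^p\,dx=\sum_{j=1}^m\bigl(j^{1/p'}-(j-1)^{1/p'}\bigr)^p=(p')^{-p}\log m+O(1).
\]
Also $u^p\ge\sum_{k<m}(t_k^{p-1}-t_{k+1}^{p-1})\bm1_{B\setminus G_{k+1}}$. Thus \eqref{eq:mass} gives
\[
 \int_Du^p\W_\I\,dx\ge\sum_{j=1}^m\Bigl(1-\bigl(1-\tfrac1j\bigr)^{p-1}\Bigr)-2=(p-1)\log m+O(1).
\]
The error terms are bounded independently of $m$.

Fix $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B(0,2)$. Then $u=\chi u+(1-\chi)$, where $\chi u\in W_0^{1,p}(D)$ and $1-\chi\in\I$. By Corollary~\ref{cor:improved}, $\int_D|1-\chi|^p\W_\I\,dx=O(1)$. Moreover, $\W_\I\le\W_{D,p}$ and $\|\nabla(\chi u)\|_p^p=\|\nabla u\|_p^p+O(1)$. Minkowski's inequality now gives
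\[
 \liminf_{m\to\infty}\frac{\int_D\W_{D,p}|\chi u|^p\,dx}{\int_D|\nabla(\chi u)|^p\,dx}\ge(p-1)(p')^p=M_p.\qedhere
\]
\end{proof}

The domains just constructed are bounded, connected, and smooth. Thus $M_p$ is also optimal within that class.

\section{Comparison with the punctured space}\label{sec:puncture}

In this section $p>n$. By Morrey's inequality and strict convexity, the minimization problem defining $Z$ in \eqref{eq:constant} has a unique solution. It is radial, $0\le Z\le1$, $Z(0)=1$, and $Z(s)\to0$ as $s\to\infty$.

\begin{lemma}\label{lem:profile}
On $(0,\infty)$, the function $Z$ is smooth and positive, with $Z'<0$. Moreover, $|Z'(s)|\to\infty$ as $s\downarrow0$, and $\gamma_{n,p}<\infty$. The functions
\[
 f=|Z'|^{p-1},\qquad a(s)=\frac{n-1}s,\qquad b=\frac{Z^{p-1}}f
\]
satisfy $f'=-(a+b)f$ and $b'>0$. Finally,
\begin{equation}\label{eq:pohozaev}
 (p-n)\int_0^\infty|Z'|^ps^{n-1}\,ds=n\int_0^\infty Z^ps^{n-1}\,ds.
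\end{equation}
\end{lemma}
\begin{proof}
The Harnack inequality \cite{Trudinger} gives $Z>0$. The Euler equation is $(s^{n-1}|Z'|^{p-2}Z')'=s^{n-1}Z^{p-1}$. Thus $s^{n-1}|Z'|^{p-2}Z'$ is strictly increasing, and it is negative because $Z\to0$. This gives smoothness, $Z'<0$, and the equation for $f$. Since $s^{n-1}f$ is positive and decreasing and $n\ge2$, we have $f(s)\to\infty$ as $s\downarrow0$.

Put $y=1/b$ and $\ell=y'/y$. Then
\[
 y'=(p-1)y^{p'}-ay-1,\qquad\ell'=\bigl(y^{1/(p-1)}+y^{-1}\bigr)\ell+\frac{n-1}{s^2}.
\]
If $\ell\ge0$ at some point, then $\ell$ is positive and increasing afterwards. In that case $y\to\infty$, and the first equation forces blow-up at a finite $s$, which is impossible. Hence $y'<0$ and $b'>0$. The first equation also shows that the limit of $y$ at infinity is positive. Thus $Z$ decays exponentially and $\gamma_{n,p}<\infty$.

The energy of $Z(|x|/l)$ is minimal at $l=1$. Differentiating in $l$ gives \eqref{eq:pohozaev}.
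\end{proof}

Let $S:(0,1]\to[0,\infty)$ be the inverse of $Z$. The substitution $t=Z(s)$ and integration by parts give
\begin{equation}\label{eq:moments}
 p\int_0^1t^{p-1}S(t)^k\,dt=k\int_0^\infty Z^ps^{k-1}\,ds,\qquad k>0.
\end{equation}
For $k=p$, this equals $\gamma_{n,p}$. If $y\notin D$, comparison with the solution $Z(\lambda^{1/p}|x-y|)$ shows that
\begin{equation}\label{eq:lower}
 z^D_\lambda\ge Z(\lambda^{1/p}\delta_D),\qquad\Lambda_t\ge S(t)^p\delta_D^{-p},\qquad\W_{D,p}\ge\gamma_{n,p}\delta_D^{-p}.
\end{equation}

We next compose $z_1^D$ with the inverse of the radial profile. Such ``fake distances'' and their gradient bounds were studied for Green functions on manifolds by Colding \cite{Colding} and by Mari, Rigoli, and Setti \cite{MRS}. We adapt this idea to the equation with absorption.

\begin{lemma}\label{lem:gradient}
Let $D$ be bounded with smooth boundary, and put $\rho=S(z_1^D)$. Then $|\nabla\rho|\le1$ in $D$.
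\end{lemma}
\begin{proof}
By \cite{Lieberman}, $z=z_1^D$ belongs to $C^1(\overline D)$. The strong minimum principle for $1-z$ and \eqref{eq:lower} give $0<\rho\le\delta_D$. Hence $q=|\nabla\rho|=|\nabla z|/|Z'(\rho)|$ is continuous in $D$ and tends to zero at $\partial D$. Substituting $z=Z(\rho)$ in the equation gives
\begin{equation}\label{eq:rho}
 \Delta_p\rho=\bigl(a(\rho)+b(\rho)\bigr)q^p-b(\rho)
\end{equation}
in the sense of distributions.

Suppose that $q$ has a maximum greater than $1$ at $x_0\in D$. Near $x_0$ the equation is nondegenerate, so $\rho$ is smooth there. With summation over repeated indices, \eqref{eq:rho} becomes
\begin{equation}\label{eq:nondiv}
 A_{ij}\rho_{ij}=H(\rho,q):=a(\rho)q^2+b(\rho)(q^2-q^{2-p}),\qquad
 A_{ij}=\delta_{ij}+(p-2)\frac{\rho_i\rho_j}{q^2}.
\end{equation}
Choose coordinates in which $\nabla\rho(x_0)=q(x_0)e_1$. Since $\nabla q(x_0)=0$, we have $\rho_{1j}(x_0)=0$ for every $j$. Consequently, at $x_0$,
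\[
 \partial_1A_{ij}=0,\qquad\Delta\rho=H,\qquad|D^2\rho|^2\ge\frac{H^2}{n-1}.
\]
Differentiating \eqref{eq:nondiv} in $x_1$ gives $A_{ij}\rho_{ij1}=qH_\rho$ at $x_0$. The matrix $(A_{ij})$ is positive definite, so at this point
\[
 0\ge\tfrac12A_{ij}(q^2)_{ij}=|D^2\rho|^2+q^2H_\rho\ge\frac{H^2}{n-1}+q^2H_\rho.
\]
Since $q>1$ and $b,b'>0$, we have $H>aq^2$ and $H_\rho>a'q^2$. As $a'=-a^2/(n-1)$, the right side is positive. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $D$ be bounded with smooth boundary. For every $x\in D$, the function $t\mapsto\Lambda_t(x)/S(t)^p$ is nondecreasing on $(0,1)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:scales}
 z^D_{\kappa^p\lambda}\ge Z\bigl(\kappa S(z^D_\lambda)\bigr),\qquad0<\kappa<1.
\end{equation}
By scaling, assume that $\lambda=1$. Put $v=Z(\kappa\rho)$. Using \eqref{eq:rho} and $\kappa a(\kappa\rho)=a(\rho)$, we find
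\[
 \Delta_pv=\kappa^{p-1}f(\kappa\rho)\Bigl[\kappa b(\kappa\rho)|\nabla\rho|^p+b(\rho)\bigl(1-|\nabla\rho|^p\bigr)\Bigr].
\]
We have $|\nabla\rho|\le1$ and $b(\rho)\ge\kappa b(\kappa\rho)$. Therefore $\Delta_pv\ge\kappa^pf(\kappa\rho)b(\kappa\rho)=\kappa^pv^{p-1}$. Both $v$ and $z^D_{\kappa^p}$ are continuous on $\overline D$ and equal $1$ on $\partial D$. Testing with $(v-z_{\kappa^p}^D-\varepsilon)_+$ and letting $\varepsilon\downarrow0$ proves \eqref{eq:scales}.

For $t<t'$, take $\kappa=S(t')/S(t)$. If $z_\lambda^D(x)>t$, then \eqref{eq:scales} gives $z^D_{\kappa^p\lambda}(x)>t'$. Hence $\Lambda_{t'}(x)\ge\kappa^p\Lambda_t(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p>n$]
By density and domain monotonicity, it suffices to prove the inequality on bounded open sets with smooth boundary. Apply Theorem~\ref{thm:family} with the increasing function $g=S^{n-p}$. Put $L=n\int_0^\infty Z^ps^{n-1}\,ds$. At $t=Z(s)$, we have $g'(t)=(p-n)s^{n-p-1}/|Z'(s)|$. Hence \eqref{eq:pohozaev} gives
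\[
 N(g)=\frac{p^p}{(p-n)^{p-1}}\int_0^\infty|Z'|^ps^{n-1}\,ds=\left(\frac p{p-n}\right)^pL.
\]
By \eqref{eq:moments}, $d\pi=\gamma_{n,p}^{-1}\,p\,t^{p-1}S(t)^p\,dt$ is a probability measure on $(0,1)$, and $\int g\,d\pi=L/\gamma_{n,p}$. Both $g$ and $\Lambda_t/S^p$ are nondecreasing. Chebyshev's integral inequality and \eqref{eq:layer} therefore give
\[
 \int_0^\infty\Psi_g(z_\lambda^D)\,d\lambda=\gamma_{n,p}\int g\,\frac{\Lambda_t}{S^p}\,d\pi
 \ge\gamma_{n,p}\int g\,d\pi\int\frac{\Lambda_t}{S^p}\,d\pi=\frac L{\gamma_{n,p}}\W_{D,p}.
\]
Inserting this in \eqref{eq:family} proves \eqref{eq:hardy} with $C=C^*_{n,p}$.

On $D=\R^n\setminus\{0\}$, the best constant in the classical Hardy inequality with weight $|x|^{-p}$ is $(p/(p-n))^p$. Together with \eqref{eq:lower}, this proves optimality. On the same domain, Corollary~\ref{cor:improved} and \eqref{eq:lower} give
\[
 M_p\ge\left(\frac p{p-n}\right)^pp\int_0^1\left(\frac t{1-t}\right)^{p-1}S(t)^p\,dt>C^*_{n,p}.\qedhere
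\]
\end{proof}

Combining Theorem~\ref{thm:main} with \eqref{eq:lower} refines the sharp distance inequality of \cite{Avkhadiev,GPP}.

\begin{corollary}\label{cor:distance}
If $p>n$, then for every open $D\subsetneq\R^n$ and $u\in W_0^{1,p}(D)$,
\[
 \int_D\frac{|u|^p}{\delta_D^p}\,dx\le\frac1{\gamma_{n,p}}\int_D\W_{D,p}|u|^p\,dx\le\left(\frac p{p-n}\right)^p\int_D|\nabla u|^p\,dx.
\]
\end{corollary}

\section{Characterization of Dirichlet boundary conditions}\label{sec:trace}

We return to $1<p<\infty$. Following \cite{Hara}, let $\Capa_{p,r}$ be the outer capacity associated with the energy $\int_{\R^n}(|\nabla\varphi|^p+r^{-p}|\varphi|^p)\,dx$. For closed $F\subset\R^n$, put
\[
 \Theta_{F,p}(x,r)=\frac{\Capa_{p,r}(F\cap B(x,r))}{\Capa_{p,r}(B(x,r))},\qquad
 \V^*_{F,p}(x)=\sup_{r>0}\frac{\Theta_{F,p}(x,r)^{p'}}{r^p}.
\]
The denominator of $\Theta_{F,p}$ is a constant multiple of $r^{n-p}$, and $\Capa_{p,s}\le(r/s)^p\Capa_{p,r}$ for $s\le r$. Hence
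\begin{equation}\label{eq:theta}
 \Theta_{F,p}(y,s)\le(r/s)^n\Theta_{F,p}(x,r)\qquad\text{if }B(y,s)\subset B(x,r).
\end{equation}
It follows that $\V^*_{F,p}$ is lower semicontinuous and that $\V^*_{F,p}\le C_{n,p}\V_{F,p}$. From \cite[Theorem~2.1]{Hara} we use the pointwise bound $\V_{\R^n\setminus D,p}\le C_{n,p}\W_{D,p}$, valid on every open $D\subsetneq\R^n$.

\begin{theorem}[Arbitrary open sets]\label{thm:zero}
Let $D\subsetneq\R^n$ be open. For $u\in W^{1,p}(D)$, the following conditions are equivalent.
\begin{enumerate}
\item $u\in W_0^{1,p}(D)$.
\item $\int_D|u|^p\W_{D,p}\,dx<\infty$.
\item $\int_D|u|^p\V_{\R^n\setminus D,p}\,dx<\infty$.
\item $\int_D|u|^p\V^*_{\R^n\setminus D,p}\,dx<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mixed boundary conditions]\label{thm:ideal}
Let $D$ be bounded and open, and let $\I$ be a Dirichlet ideal in $X$. Then
\[
 \I=\Bigl\{u\in X:\int_D|u|^p\W_\I\,dx<\infty\Bigr\},
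\]
and $\int_D|u|^p\W_\I\,dx\le M_p\int_D|\nabla u|^p\,dx$ for $u\in\I$. In particular, this holds for $\I=X_F$ with any closed $F\subset\partial D$.
\end{theorem}

As in \cite{Hara}, the potential-theoretic input for Theorem~\ref{thm:zero} is the Kellogg property \cite{HW}, \cite[Section~6.3]{AH}. It states that, for $1<p\le n$,
\[
 \int_0^1\left(\frac{\Capa_{p,1}(F\cap B(y,s))}{s^{n-p}}\right)^{1/(p-1)}\frac{ds}s=\infty
\]
for all $y\in F$ outside a set $E$ with $\Capa_{p,1}(E)=0$. Since $\Capa_{p,1}\le\Capa_{p,s}$ for $s\le1$, we obtain
\begin{equation}\label{eq:kellogg}
 \int_0^1\Theta_{F,p}(y,s)^{1/(p-1)}\frac{ds}s=\infty,\qquad y\in F\setminus E.
\end{equation}
For $p>n$, points have positive capacity, and \eqref{eq:kellogg} holds with $E=\varnothing$. We use this divergence to build cutoff functions, so no boundary values of $u$ are needed.

\begin{lemma}\label{lem:cutoff}
Let $D$ be open and let $F\subset\R^n\setminus D$ be closed. Suppose that $u\in W^{1,p}(D)$ and $\int_D|u|^p\V^*_{F,p}\,dx<\infty$. Then $u$ is a limit in $W^{1,p}(D)$ of functions that have bounded support and vanish near $F$. If $D$ is bounded and $u\in X$, these functions can be taken in $X$.
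\end{lemma}
\begin{proof}
Truncation and multiplication by cutoffs at infinity preserve the hypothesis. We may thus assume that $u$ is bounded and vanishes outside a closed ball $\overline B$.

Fix $\varepsilon\in(0,1)$. Choose an open set $O\supset E$ and a function $\psi\in W^{1,p}(\R^n)$ with $0\le\psi\le1$, $\psi=1$ on $O$, and $\|\psi\|_{W^{1,p}}<\varepsilon$. The set $K=(F\cap\overline B)\setminus O$ is compact. For $y\in K$, \eqref{eq:kellogg} and $\Theta_{F,p}\le1$ give $r_y\in(0,\varepsilon)$ such that the Lipschitz function
\[
 \eta_y(x)=\min\left\{1,\ \varepsilon\int_{r_y}^{\max\{r_y,|x-y|\}}\Theta_{F,p}(y,s)^{1/(p-1)}\frac{ds}s\right\}
\]
equals $1$ outside $B(y,\varepsilon)$. It vanishes on $B(y,r_y)$. With $s=|x-y|$, we have $B(y,s)\subset B(x,2s)$. Hence \eqref{eq:theta} gives, for almost every $x$,
\[
 |\nabla\eta_y(x)|\le\frac\varepsilon s\,\Theta_{F,p}(y,s)^{1/(p-1)}\le C_{n,p}\,\varepsilon\,\V^*_{F,p}(x)^{1/p}.
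\]

Cover $K$ by finitely many balls $B(y_i,r_{y_i})$ and set $\eta=\min_i\eta_{y_i}$, with $\eta=1$ if $K$ is empty. The minimum satisfies the same gradient bound. The function $u_\varepsilon=u\eta(1-\psi)$ vanishes near $F$, and
\[
 \|u\nabla(\eta(1-\psi))\|_{L^p(D)}\le C_{n,p}\,\varepsilon\left(\int_D|u|^p\V^*_{F,p}\,dx\right)^{1/p}+\varepsilon\|u\|_\infty.
\]
As $\varepsilon\downarrow0$, the factor $\eta(1-\psi)\in[0,1]$ tends to $1$ in measure on $D\cap\overline B$. Thus $u_\varepsilon\to u$ in $W^{1,p}(D)$. All operations used here preserve $X$ when $D$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2), and the pointwise bounds above give (2)$\Rightarrow$(3)$\Rightarrow$(4). Under (4), Lemma~\ref{lem:cutoff} with $F=\R^n\setminus D$ approximates $u$ by functions with compact support in $D$. This gives (1).
\end{proof}

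The proof of Theorem~\ref{thm:ideal} uses no potential theory. It applies the Hardy inequality to a larger ideal that depends on $u$.

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The inequality is Corollary~\ref{cor:improved}. Conversely, let $u\in X$ satisfy $\int_D|u|^p\W_\I\,dx<\infty$. Fix $\varepsilon>0$ and put
\[
 w=(|u|-\varepsilon)_+,\qquad h=\min\{1,|u|/\varepsilon\},\qquad
 \J=\{v\in X:\min\{|v|,w\}\in\I\}.
\]
The set $\J$ is a linear subspace, because $t\mapsto\min\{t,w\}$ is subadditive on $[0,\infty)$ and $\I$ is an ideal. It is closed by continuity of the lattice operations. It is therefore a Dirichlet ideal containing $\I$.

Since $\min\{1-h,w\}=0$, we have $1-h\in\J$. Corollary~\ref{cor:improved} for $\J$ and Lemma~\ref{lem:basic}(1) give
\[
 \int_D(1-h)^p\W_\J\,dx\le M_p\int_D|\nabla h|^p\,dx<\infty,\qquad
 \int_Dh^p\W_\J\,dx\le\varepsilon^{-p}\int_D|u|^p\W_\I\,dx<\infty.
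\]
Thus $\W_\J\in L^1(D)$, and $\Phi_\J$ is bounded by Lemma~\ref{lem:basic}(3). It follows that $z_\lambda^\J$ converges weakly to $0$ in $W^{1,p}(D)$ as $\lambda\to\infty$. Since $1-z_\lambda^\J\in\J$ and $\J$ is weakly closed, $\J$ contains the constants.

This means that $\min\{k,w\}\in\I$ for every $k>0$. Letting $k\to\infty$ and then $\varepsilon\downarrow0$ gives $|u|\in\I$, and hence $u\in\I$.
\end{proof}

By Lemma~\ref{lem:cutoff}, the sufficiency of $|u|^p\V_{F,p}\in L^1(D)$ in \cite[Theorem~3.1]{Hara} needs no extension operator. Its necessity can fail without one, so $\W_{X_F}$ cannot be replaced by $\V_{F,p}$ in Theorem~\ref{thm:ideal}. To see this, write $x=(x_1,x')$, let $F=\partial B(0,1)$, and consider the domain
\[
 D=\bigl\{x\in B(0,1):|x'|<e^{-1/(1-|x|)}\bigr\}\cup\bigcup_{j\ge1}Q_j,\qquad
 Q_j=\bigl\{\tfrac124^{-j}<1-|x|<4^{-j}\bigr\}.
\]
A radial cutoff that falls from $1$ to $0$ between $Q_j$ and $Q_{j+1}$ has energy at most $C4^{jp}e^{-4^j}$ in $D$. Hence $1\in X_F$. However, pieces of the sphere have positive capacity, so $\V^*_{F,p}\ge c\,4^{jp}$ on $Q_j$. Since $|Q_j|\asymp4^{-j}$, neither $\V^*_{F,p}$ nor $\V_{F,p}$ is integrable over $D$.

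\section{The limit as $p$ decreases to one}\label{sec:one}

Let $D$ be bounded and open. For $v\in L^1(D)$, define the relaxed total variation
\[
 \T_D(v)=\inf\Bigl\{\liminf_{j\to\infty}\int_D|\nabla v_j|\,dx:v_j\in W_0^{1,1}(D),\ v_j\to v\text{ in }L^1(D)\Bigr\}.
\]
It is convex and lower semicontinuous, it does not increase under truncation, and the $v_j$ may be taken in $C_c^\infty(D)$. For $\lambda>0$, consider
\begin{equation}\label{eq:relaxed}
 m(\lambda)=\inf_{v\in L^1(D)}\Bigl\{\T_D(v)+\lambda\int_D|1-v|\,dx\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:one}
For all but countably many $\lambda$, problem \eqref{eq:relaxed} has a unique minimizer, which is an indicator function $\bm1_{A_\lambda}$. As $p\downarrow1$,
\[
 \W_{D,p}\longrightarrow h_D:=\int_0^\infty(1-\bm1_{A_\lambda})\,d\lambda\quad\text{in }L^1_{\rm loc}(D).
\]
Moreover, $\int_Dh_D|u|\,dx\le\T_D(u)$ for every $u\in L^1(D)$, and the constant $1$ is optimal on every such $D$.
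\end{theorem}

On a Lipschitz domain, $\T_D(v)$ is the total variation of the zero extension of $v$. In that case $-h_D$ is Barozzi's variational mean curvature \cite{Barozzi}, and we recover \cite[Theorem~5.1 and Corollary~5.3]{Hara}. The proof follows Hara's scheme, with relaxation in place of boundary approximation.

\begin{proof}
Fix $\lambda$, and write $v_p=1-z_\lambda^D$ for the exponent $p$. Using competitors in $C_c^\infty(D)$, we see that the minimum of \eqref{eq:energy} has upper limit at most $m(\lambda)$ as $p\downarrow1$. The inequality $t^p\ge pt-(p-1)$ then shows that $(v_p)$ is a minimizing family for \eqref{eq:relaxed}. It is bounded in $W^{1,1}_0(D)$, hence precompact in $L^1(D)$, and its limit points are minimizers.

Suppose that the concave function $m$ is differentiable at $\lambda$. Every minimizer $v$ then satisfies $0\le v\le1$ and $\int_D(1-v)\,dx=m'(\lambda)$. Put $v^+=\min\{2v,1\}$ and $v^-=(2v-1)_+$. Applying the same truncations to approximating sequences gives $\T_D(v^+)+\T_D(v^-)\le2\T_D(v)$. Since $v^++v^-=2v$, both $v^+$ and $v^-$ are minimizers. They are ordered and have the same integral, so they coincide. Thus $v$ is an indicator function. The mean of two minimizers is again a minimizer, which proves uniqueness. Consequently, $(z_\lambda^D)^p\to1-\bm1_{A_\lambda}$ in $L^1(D)$, and the sets $A_\lambda$ increase with $\lambda$ up to null sets.

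The ball comparison \cite[Lemma~4.4]{Hara} gives $z_\lambda^D\le p'y^{1/(p-1)}$, where $y=n/(\lambda\delta_D^p)$. This is at most $3y^2$ if $p\le3/2$ and $y\le1/2$. Hence $(z_\lambda^D)^p\le C_K\min\{1,\lambda^{-2}\}$ on each compact $K\subset D$, uniformly for $p\le3/2$. Dominated convergence gives $\W_{D,p}\to h_D$ in $L^1(K)$.

Since $M_p\to1$, Corollary~\ref{cor:improved} yields the Hardy inequality for $u\in C_c^\infty(D)$. Fatou's lemma extends it to $L^1(D)$. Finally, at points of differentiability of $m$,
\[
 \int_{A_\lambda}h_D\,dx=\int_0^\lambda\bigl(m'(s)-m'(\lambda)\bigr)\,ds=m(\lambda)-\lambda m'(\lambda)=\T_D(\bm1_{A_\lambda}).
\]
We have $m(\lambda)=o(\lambda)$ as $\lambda\to\infty$, so $|A_\lambda|>0$ for large $\lambda$. Then $0<\T_D(\bm1_{A_\lambda})<\infty$ by the Poincar\'e inequality, and optimality follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
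\bibitem{Ancona} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} (2) 34 (1986), 274--290.
\bibitem{Avkhadiev} F.~G. Avkhadiev, Hardy type inequalities in higher dimensions with explicit estimate of constants, \emph{Lobachevskii J. Math.} 21 (2006), 3--31.
\bibitem{Barozzi} E.~Barozzi, The curvature of a set with finite area, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 5 (1994), 149--159.
\bibitem{CFXYYZ} Y.~Chen, R.~L. Frank, J.~Xiao, D.~Yang, W.~Yuan, and Y.~Zhang, Sharp fractional capacitary-distance Hardy inequalities, arXiv:2611.22706.
\bibitem{CXYYZ} Y.~Chen, J.~Xiao, D.~Yang, W.~Yuan, and Y.~Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.
\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
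\bibitem{Colding} T.~H. Colding, New monotonicity formulas for Ricci curvature and applications.~I, \emph{Acta Math.} 209 (2012), 229--263.
\bibitem{ET} M.~Egert and P.~Tolksdorf, Characterizations of Sobolev functions that vanish on a part of the boundary, arXiv:1609.05749.
\bibitem{GPP} D.~Goel, Y.~Pinchover, and G.~Psaradakis, On weighted $L^p$-Hardy inequality on domains in $\R^n$, arXiv:2012.12860.
\bibitem{HaraBHP} T.~Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.
\bibitem{Hara} T.~Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.
\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier} 33 (1983), no.~4, 161--187.
\bibitem{KM} J.~Kinnunen and O.~Martio, Hardy's inequalities for Sobolev functions, \emph{Math. Res. Lett.} 4 (1997), 489--500.
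\bibitem{Lewis} J.~L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.
\bibitem{Lieberman} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{MRS} L.~Mari, M.~Rigoli, and A.~G. Setti, On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds, arXiv:1905.00216.
\bibitem{MazyaBook} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.
\bibitem{MazyaProblems} V.~Maz'ya, Seventy five (thousand) unsolved problems in analysis and partial differential equations, \emph{Integral Equations Operator Theory} 90 (2018), Paper No.~25.
\bibitem{Ouhabaz} E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{Trudinger} N.~S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.
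\bibitem{Wannebo} A.~Wannebo, Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 109 (1990), 85--95.
\end{thebibliography}

\end{document}
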